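# One inequality suffices: a short proof that three-agent stability makes tree networks efficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich, Gawendowicz, Lenzner and Zahn proved that, in the bilateral network creation game, a tree that is stable against coalitions of at most three agents costs at most 25 times the optimum. We derive this from a single inequality between subtree sizes, obtained from a single deviation. The proof is self-contained, covers every edge price, and gives the constant 17.

## 1. The result

In the bilateral network creation game of Corbo and Parkes [2], the agents are the $n\ge2$ vertices of a graph $G$. Given an edge price $\alpha>0$, agent $u$ has cost
$$\alpha\deg(u)+\sum_v d(u,v),$$
where $d$ is distance in $G$ and disconnection is prohibitively expensive. The social cost of $G$ is the sum of the agents' costs. We write $\rho(G)$ for its ratio to the least social cost of any graph on $n$ vertices.

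A coalition may delete edges with at least one end in the coalition, and simultaneously add edges with both ends in it. The graph is a *bilateral 3-strong equilibrium* (3-BSE) if no coalition of at most three agents can strictly lower the cost of all its members in this way.

> **Theorem.** Every tree $G$ in 3-BSE satisfies $\rho(G)\le17$.

### Previous work

Under pairwise stability, the worst ratio can be as large as $\Theta(\min\{\sqrt\alpha,n/\sqrt\alpha\})$ [2, 3]. Friedrich et al. [1] showed that trees stable against all two-agent coalitions can still have ratio $\Omega(\log\alpha)$. Their main result is the theorem above with the constant 25 [1, Theorem 3.15]. The follow-up [4] quotes that result and studies a weighted model. I know of no other proof and no smaller constant.

The proof in [1] has three main parts:

1. A two-agent swap shows that every subtree has a median near its root (Lemma 3.3).
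2. A three-agent deviation shows that no vertex has two deep child subtrees (Lemma 3.14).
3. A recursion along a deepest path combines these facts into a weighted infinite series, which is bounded by passing to a worst-case distribution of the vertices.

### What is new

The three-agent deviation is used in [1] only for two parallel branches. We observe that it works for any two sufficiently tall subtrees whose roots are far apart, **even when one contains the other**. In both situations the same calculation gives
$$|T_w|<|T_y\setminus T_w|.$$
This inequality replaces parts 1 and 2 together, so the two-agent swap and the subtree medians are not needed. Part 3 is replaced by writing total depth as a sum of subtree sizes. The constant improves as a by-product.

The form of the deviation comes from [1], as does the picture of a single deep branch with shrinking subtrees. Rooting at a centroid and bounding social cost through one vertex are standard [5, 6]. No result from these papers is assumed below.

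## 2. The inequality

Let $G$ be a tree in 3-BSE. Root it at a vertex $r$ that minimizes the sum of distances to all vertices. Every component of $G-r$ has at most $n/2$ vertices, since stepping into a larger component would lower that sum. Hence, from any vertex, the paths to at least $n/2$ vertices contain $r$.

The *level* of $v$ is $\ell(v)=d(r,v)$. The set $T_v$ consists of $v$ and its descendants, and the *height* of $v$ is the largest distance from $v$ to a vertex of $T_v$. Put
$$k=\lfloor 4\alpha/n\rfloor+2,\qquad\text{so that}\qquad (k-1)\,n/2>2\alpha .$$

> **Lemma.** Let $y,w\ne r$ have height at least $k$. If $\ell(y)\le\ell(w)$ and $d(y,w)\ge2k+4$, then
> $$|T_w|<|T_y\setminus T_w|.$$

**Proof.** Let $x$ be the parent of $y$. Choose a descendant $a$ exactly $k$ levels below $y$, and a descendant $b$ exactly $k$ levels below $w$. Since $d(x,a)\ge3$ and $d(a,b)\ge4$, the coalition $\{x,a,b\}$ can form the connected graph
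$$H=G-xy+xa+ab.$$

*Both $a$ and $b$ profit.* Let $c\in\{a,b\}$. We have $\ell(c)\ge\ell(x)+k+1$ and $d_H(c,x)\le2$. So the distances from $c$ to $x$ and to $r$ both drop by at least $k-1$. Now consider the path in $G$ from $c$ to any vertex $v$.

- If it avoids the edge $xy$, it survives in $H$. If it also contains $r$, the distance to $v$ drops by at least $k-1$.
- If it crosses from $y$ to $x$, the distance to $v$ drops by at least $k-1$, because the distance to $x$ does.
- If it crosses from $x$ to $y$, then $c=b$. As $y\notin T_w$, we have $d(b,y)=k+d(w,y)\ge2k$, whereas $d_H(b,y)\le k+1$. Again the distance to $v$ drops by at least $k-1$.

Thus no distance from $c$ grows, and at least $n/2$ of them drop by at least $k-1$. Agent $c$ saves more than $2\alpha$ and buys at most two edges, so she profits.

*Therefore $x$ does not profit.* Her degree is unchanged, so her distance sum cannot decrease. Only her distances to vertices of $T_y$ can grow, and each grows by at most $k$, because $d(x,y)=1$ and $d_H(x,y)\le k+1$. On the other hand,
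$$d(x,w)\ge2k+3\qquad\text{and}\qquad d_H(x,w)\le k+2.$$
Since $x\notin T_w$, her distance to each vertex of $T_w$ drops by at least $k+1$. Hence
$$(k+1)\,|T_w|\le k\,|T_y\setminus T_w|,$$
which proves the lemma. ∎

## 3. Proof of the theorem

If $n=2$, then $\rho(G)=1$, so let $n\ge3$. Then $\alpha\ge1$, since otherwise two vertices at distance two would both profit from an edge between them.

**Reduction to total depth.** A connected graph with $e\ge n-1$ edges has $2e$ ordered pairs at distance one, and all its other pairs are at distance at least two. Its social cost is therefore at least
$$2\alpha e+2n(n-1)-2e\ \ge\ 2(n-1)(\alpha+n-1).$$
Let $D=\sum_v\ell(v)$. Since $d(u,v)\le\ell(u)+\ell(v)$, the tree $G$ has social cost at most $2(n-1)(\alpha+D)$. Thus
$$\rho(G)\le\frac{\alpha+D}{\alpha+n-1}.\tag{1}$$

**Bounding total depth.** Each vertex $v$ lies in exactly $\ell(v)$ of the sets $T_z$ with $z\ne r$. Hence
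$$D=\sum_{z\ne r}|T_z|.$$
Call $z\ne r$ *tall* if its height is at least $2k+1$. Vertices of equal height have disjoint subtrees, so the non-tall vertices contribute at most $(2k+1)(n-1)$ to this sum.

*Each level has at most one tall vertex.* If a level had two, descend $k+1$ steps from each along a longest downward path. We reach vertices $y,w$ on a common level, of height at least $k$, with $d(y,w)\ge2k+4$. Their subtrees are disjoint, so the lemma gives both $|T_w|<|T_y|$ and $|T_y|<|T_w|$, a contradiction.

For $i\ge1$, let $s_i\le n/2$ be the subtree size of the tall vertex on level $i$, or $0$ if there is none. Put $m=2k+4$. Non-root ancestors of tall vertices are tall, so the lemma, now with $T_w\subset T_y$, gives $s_{i+m}\le s_i/2$. The finite sum $S=\sum_{i\ge1}s_i$ therefore satisfies
$$S\le mn/2+S/2,\qquad\text{that is,}\qquad S\le mn.$$

Using $k\le4\alpha/n+2$ and then $n\ge3$, we obtain
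$$D\le(2k+1)(n-1)+(2k+4)n\le16\alpha+13n-5\le16\alpha+17(n-1).$$
By (1), $\rho(G)\le17$. ∎

## 4. A remark on the constant

The two-agent swap of [1] is unnecessary for the theorem, but adding it to our count lowers the constant to 11.

Let $t=\lfloor2\alpha/n\rfloor+1$. Suppose $y\ne r$ has parent $x$ and a descendant $a$ exactly $t$ levels below it. In $G-xy+xa$, agent $a$ is $t$ closer to every vertex outside $T_y$, and her other distances are unchanged. She saves at least $tn/2>\alpha$ and buys one edge, so she profits. Hence $x$ does not.

Agent $x$ keeps her degree, gains $t$ on each vertex of $T_a$, loses at most $t$ on each vertex of $T_y\setminus T_a$, and loses nothing elsewhere. Therefore $|T_a|\le|T_y|/2$. This gives $s_{i+t}\le s_i/2$, and as above $S\le tn\le2\alpha+n$. Consequently
$$D\le(2k+1)(n-1)+2\alpha+n\le10\alpha+7(n-1),$$
and (1) yields $\rho(G)\le11$.
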